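# EXACT SETS OF MINIMAL STABLE VOTING RULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermida-Rivera (2025) showed that, when players care only about power, the minimal stable voting rules lie between the oligarchic rules and the veto rules. I replace these bounds with exact descriptions. Under the Banzhaf index, I list all minimal stable rules in every society. Apart from oligarchies, they consist of at most four veto players who need any one ally. Under the Shapley–Shubik index, I give the list whenever the other swing players outnumber the veto players by two or more, and I locate the boundary of stability asymptotically. Under the four original axioms alone, I determine which families of rules can be the stable set, and which constitutions are always, sometimes or never minimal self-stable.

**Keywords:** voting rules, constitutions, stability, Banzhaf index, Shapley–Shubik index.

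**JEL codes:** D71, D72.

## 1. Introduction

A voting rule lasts only if those who can replace it do not wish to. Hermida-Rivera (2025) calls a rule *minimal stable* if none of its minimal winning coalitions can find a Pareto improvement on it. Under four axioms describing a taste for power, his first theorem says that oligarchic rules are minimal stable and that minimal stable rules have veto players. His second theorem gives a sufficient condition and a necessary condition for a constitution to be minimal self-stable.

These theorems leave two questions open. They do not say which veto rules are stable when power is measured in one of the usual ways. They also leave some constitutions undecided, among them the Charter of the United Nations.

Call a rule a *one-ally rule* if a proposal needs all of $k$ veto players and any one of $m\ge2$ further players. This paper has five results.

- Theorem 1 identifies all possible stable sets under the four axioms.
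- Theorem 2 shows that, under any normalized regular semivalue, a stable rule treats its non-veto swing players symmetrically.
- Theorem 3, the main result, is the complete list for the Banzhaf index. The stable rules are the oligarchies, the one-ally rules with $k\le3$, and the one-ally rules with $k=4$ that meet an explicit condition on $m$ and the number of null players.
- Theorem 4 treats the Shapley–Shubik index, under which stable one-ally rules can have arbitrarily many veto players. This list is not complete, and I state what remains.
- Theorem 5 closes the gap in the theorem on constitutions.

The closest work is Hermida-Rivera (2025), whose model I use. Lemma 2 refines his argument of exchanging two players, and adapts the index he built to show that his upper bound is attained. Self-stability goes back to Barberà and Jackson (2004), and Azrieli and Kim (2016) extended it to weighted majority rules. Gafni (2026) shows that, under independent unbiased beliefs and arbitrary tie-breaking, only dictatorships maintain themselves. In those three papers, preferences over rules come from beliefs about outcomes.

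The proofs also draw on the study of attainable power vectors. Kurz (2018) found the largest power that a non-dictator can have under each of the two indices, and one-ally rules with a single veto player attain his bounds. The idea of rounding a rule to a rule on its powerful players is due to Alon and Edelman (2010).

Section 2 sets out the model, Section 3 treats voting rules, Section 4 treats constitutions, and Section 5 gives applications.

## 2. Environment

### 2.1. Voting rules

Let $N=\{1,\dots,n\}$ with $n\ge2$. The set $\mathcal V$ of *voting rules* consists of the monotone maps $\nu:2^N\to\{0,1\}$ with $\nu(\emptyset)=0$ and $\nu(N)=1$. Write $\mathcal M(\nu)$ for the set of minimal winning coalitions. Their union $S(\nu)$ is the set of *swing* players, and their intersection $V(\nu)$ is the set of *veto* players. Players outside $S(\nu)$ are *null*.

A rule is *veto* if $V(\nu)\ne\emptyset$ and *oligarchic* if $|\mathcal M(\nu)|=1$. These classes are denoted $\mathcal V_v$ and $\mathcal V_o$.

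For a permutation $\pi$, define the isomorphic rule $\pi\nu$ by $\pi\nu(\pi(T))=\nu(T)$. (The source's formula has $\pi^{-1}$ in place of $\pi$. Mine is the reading under which power indices satisfy Axiom 2.) The *orbits* of $\nu$ are the orbits on $N$ of the group $\{\pi:\pi\nu=\nu\}$. Two players are *symmetric* if their transposition lies in this group.

**Definition 1.** A *quota rule of type* $(k,q,m)$ is given by disjoint sets $V$ and $Y$ with $|V|=k\ge1$ and $|Y|=m>q\ge1$. A coalition wins if and only if it contains $V$ and at least $q$ members of $Y$. The rule has $z=n-k-m$ null players. It is a *one-ally rule* if $q=1$.

### 2.2. Preference profile

A profile $R$ gives each player $i$ a weak ordering $R_i$ of $\mathcal V$. A rule $\nu'$ *dominates $\nu$ for $T$* if all members of $T$ weakly prefer $\nu'$ and some member strictly prefers it. Let $\mathcal R^*$ be the set of profiles satisfying the following axioms.

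1. **Non-dominance.** No rule dominates another for $N$.
2. **Anonymity.** $\nu R_i\nu'$ if and only if $\pi\nu R_{\pi(i)}\pi\nu'$.
3. **Null player.** A player is indifferent between any two rules in which he is null.
4. **Swing player.** A player strictly prefers any rule in which he is swing to any rule in which he is null.

A *regular semivalue* has the form
$$\xi_i(\nu)=\sum_{C\not\ni i}p_{|C|}\,[\nu(C\cup i)-\nu(C)],\qquad p_0,\dots,p_{n-1}>0.$$
Its normalization $\xi_i/\sum_j\xi_j$ represents a profile in $\mathcal R^*$. Constant weights give the *Banzhaf index*, and $p_s=s!(n-1-s)!/n!$ gives the *Shapley–Shubik index* $\phi$. Neither index changes when null players are deleted.

I often use the following observation. Turning a maximal losing coalition $C$ into a winning one adds $p_{|C|-1}$ to $\xi_i$ for $i\in C$ and subtracts $p_{|C|}$ for $i\notin C$. Making a minimal winning coalition lose has the opposite effect.

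**Lemma 1.** *Every $R\in\mathcal R^*$ is represented by functions $u_i\ge0$ such that $u_{\pi(i)}(\pi\nu)=u_i(\nu)$, and $u_i(\nu)=0$ exactly when $i$ is null in $\nu$.*

*Proof.* By Axioms 3 and 4, $R_1$ has a representation $u_1\ge0$ that vanishes exactly where player 1 is null. If $\pi(1)=1$, then $u_1(\pi\nu)=u_1(\nu)$. Indeed, by anonymity a strict inequality would persist along the periodic sequence $\nu,\pi\nu,\pi^2\nu,\dots$. Hence $u_i(\nu)=u_1(\pi\nu)$, for any $\pi$ with $\pi(i)=1$, is well defined and has the stated properties. ∎

## 3. Minimal stable voting rules

### 3.1. General results

**Definition 2.** A nonempty coalition $T$ *keeps* $\nu$ if no rule dominates $\nu$ for $T$. A rule is *minimal stable* if all its minimal winning coalitions keep it. The set of such rules is $\mathcal V_s(R)$.

A *leader assignment* $L$ selects a nonempty set $L(\nu)\subseteq S(\nu)$ for every rule, with $L(\pi\nu)=\pi(L(\nu))$. Each $R\in\mathcal R^*$ has a leader assignment $L_R$, where $L_R(\nu)$ is the set of players maximizing $u_i(\nu)$.

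**Lemma 2.** *(a) Let $R\in\mathcal R^*$. If $S(\nu)\subseteq T$, then $T$ keeps $\nu$. If $T$ keeps $\nu$, then*
$$S(\nu)\subseteq T\qquad\text{or}\qquad L_R(\nu)\subsetneq T\subseteq S(\nu).\tag{1}$$
*(b) Every leader assignment equals $L_R$ for some $R\in\mathcal R^*$ in which (1) is also sufficient for $T$ to keep $\nu$.*

*Proof.* (a) If $S(\nu)\subseteq T$, a rule dominating $\nu$ for $T$ would dominate it for $N$.

Now let $T$ keep $\nu$ and omit a swing player. We have $u_i(\nu)\ge u_j(\nu)$ for $i\in T$ and $j\notin T$, since otherwise exchanging $i$ and $j$ dominates $\nu$ for $T$. In particular, $T\subseteq S(\nu)$.

Suppose $u_i(\nu)$ takes a single value $c$ on $T$. Let $c'$ be the common value on $T$ in the oligarchy of $T$. If $c\ge c'$, then $\nu$ dominates this oligarchy for $N$. If $c<c'$, then $T$ does not keep $\nu$. So $u_i(\nu)$ is not constant on $T$, and $L_R(\nu)\subsetneq T$.

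(b) Put $s=|S(\nu)|$, $l=|L(\nu)|$ and $\varepsilon_s=(n+1)^{-s}$. Give zero to null players and $\varepsilon_s$ to each swing player outside $L(\nu)$. Divide the rest of one unit equally within $L(\nu)$. This index represents a profile $R\in\mathcal R^*$. Each leader receives an amount in $(1/(l+1),1/l]$, so $L_R=L$.

Let $L(\nu)\subsetneq T\subseteq S(\nu)$, and let $\nu'$ be weakly better for all of $T$. The $l$ leaders of $\nu$ receive more than $1/(l+1)$ in $\nu'$, which forces $L(\nu')=L(\nu)$. The other members of $T$ then force $s'=|S(\nu')|$ to satisfy $l<s'\le s$. If $s'<s$, the leaders lose, because $\varepsilon_{s'}>(s-l)\varepsilon_s$. So $s'=s$, and all members of $T$ are indifferent. ∎

**Theorem 1.** *A family $\mathcal F\subseteq\mathcal V$ equals $\mathcal V_s(R)$ for some $R\in\mathcal R^*$ if and only if it is closed under isomorphism and $\mathcal V_o\subseteq\mathcal F\subseteq\mathcal V_v$.*

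*Proof.* Closure follows from anonymity, and oligarchies are stable by Lemma 2(a). No minimal winning coalition of a non-oligarchic rule $\nu$ contains $S(\nu)$. So if $\nu$ is stable, (1) gives $L_R(\nu)\subseteq V(\nu)$, and $\nu$ is veto. Conversely, apply Lemma 2(b) with $L(\nu)=V(\nu)$ on $\mathcal F$ and $L(\nu)=S(\nu)$ elsewhere. ∎

The standard indices allow far fewer stable rules. The next proof uses the shifting operation of Erdős, Ko and Rado (1961).

**Theorem 2.** *If $R$ is represented by a normalized regular semivalue, every minimal stable rule is oligarchic or a quota rule.*

*Proof.* Let $\nu$ be stable, and take $T\in\mathcal M(\nu)$, $i\in T$ and $j\notin T$. For every $C\subseteq N\setminus\{i,j\}$ such that $C\cup j$ wins and $C\cup i$ loses, exchange the values of these two coalitions. The result is monotone. Each exchange transfers $p_{|C|}+p_{|C|+1}$ from $\xi_j$ to $\xi_i$ and changes no other coordinate. By stability, no such $C$ exists.

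For $T,T'\in\mathcal M(\nu)$, it follows that every member of $T\setminus T'$ is symmetric to every member of $T'\setminus T$. So $T\triangle T'$ lies in one symmetry class.

Fix $T$. If nonempty sets $T\triangle T'$ and $T\triangle T''$ lay in different classes, their union would be $T'\triangle T''$, which lies in one class. Hence all the sets $T\triangle T'$ lie in the same class. Their union is $S(\nu)\setminus V(\nu)$, and $V(\nu)\neq\emptyset$ by Theorem 1. ∎

For a quota rule, fix $Q\subset Y$ with $|Q|=q$ and put $T=V\cup Q$. By symmetry, the rule is stable if and only if $T$ keeps it.

### 3.2. The Banzhaf index

**Theorem 3.** *Let $R$ be represented by the Banzhaf index. A voting rule is minimal stable if and only if it is one of the following:*

1. *an oligarchic rule;*
2. *a one-ally rule with $k\le3$;*
3. *a one-ally rule with $k=4$, $m\ge5$, $m+z>2^z$ and $(m,z)\ne(6,3)$.*

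*Proof.* By Theorems 1 and 2, only quota rules need be examined. The proof consists of three statements.

The *count* of player $i$ is $\sum_{C\not\ni i}[\nu(C\cup i)-\nu(C)]$, and his *share* is his Banzhaf index. The count equals the number of losing coalitions minus twice the number of those containing $i$.

For a graph $\Gamma$ on $\ell\ge3$ players with $e$ edges, let $f_\Gamma$ be the rule on these players whose losing coalitions are $\emptyset$, the singletons and the edges. Its counts are
$$\ell-1+e-2\deg i.\tag{2}$$

**Statement 1.** *No quota rule with $q\ge2$ is stable.*

Delete the null players.

*Case $3\le q\le m-2$.* Identify $Q$ with $\mathbb Z_q$ and take distinct $y,y'\in Y\setminus Q$. Make the $q$ coalitions $T\setminus i$ win and the $q$ coalitions $(T\setminus\{i,i+1\})\cup\{y,y'\}$ lose, where $i\in Q$. The result is monotone. Counts are unchanged on $V$ and rise by 2 on $Q$, while their total falls by $2q$. The new rule dominates for $T$.

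*Case $q=2\le m-2$.* Make both coalitions $T\setminus i$, $i\in Q$, win, and make $V\cup\{y,y'\}$ lose. Each count in $T$ rises by 1 and the total changes by $k-m$. No original share exceeds $1/k$, so every share in $T$ rises.

*Case $q=m-1$.* The original counts are $q+2$ on $V$ and $q$ on $Y$. Consider a rule on $T$ with counts $w$ on $V$ and $w-t$ on $Q$. It gives $T$ all the power, so it dominates as soon as nobody in $T$ loses. This amounts to
$$t(q+2)\ge w\qquad\text{and}\qquad kqt\le(2k+q)(w-t).\tag{3}$$

- If $k\le\binom q2$, use the quota rule of type $(k,q-1,q)$. Here $w=q+1$ and $t=2$, and (3) holds.
- If $k=\binom q2+j\le2q+2$ with $j>0$, use $f_\Gamma$, where the edges are all pairs in $Q$. Here $t=2(q-1)$ and $w-t=(q-1)^2+j$. The first inequality reads $k\le\frac32(q-1)(q+2)$, which follows from $k\le2q+2$. The second holds with slack $j(q^2-2q+2+2j)$.
- If $k\ge2q+3$, use $f_\Gamma$, where $\Gamma$ consists of a cycle on $V$ and all edges between $V$ and $Q$. Here $w=k(q+2)-q-5$ and $t=2(k-q-2)$. Thus $w\le t(q+2)\le2w$, which implies (3).

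**Notation for one-ally rules.** Let $Q=\{y\}$, $P=2^m$ and $Z=k(P-1)+m$. Each veto player has share $(P-1)/Z$, and $y$ has share $1/Z$.

For a competing rule $f$ on $N$, let $\eta_i$ be $2^{-z}$ times the count of $i$. For $A\subseteq V$, put
$$\mu_A=2^{-z}\,|\{C\subseteq N\setminus V:f(A\cup C)=1\}|,\qquad x_A=\min(\mu_A,P-\mu_A).$$
Also put $U=\sum_Ax_A$ and $J=\sum_{i\notin V}\eta_i$. Then
$$\eta_v=\sum_{A\not\ni v}(\mu_{A\cup v}-\mu_A)\quad(v\in V),\qquad \eta_y\le U.$$

I use the edge-isoperimetric theorem for the cube (Harper 1964; Bernstein 1967; Hart 1976). Among sets of $u$ vertices, the first $u$ in binary order have the fewest boundary edges. They span $\sum_{i<u}s(i)\le\frac12u\log_2u$ edges, where $s(i)$ is the binary digit sum.

For a finite binary expansion $x=\sum_{j\ge0}2^{a_j}$ with $a_0>a_1>\cdots$, define $\sigma(x)=\sum_j(a_j+2j)2^{a_j}$, with $\sigma(0)=0$. Put $\Sigma=\sum_A\sigma(x_A)$. Applied for each $A$ to the cube on $N\setminus V$, the theorem gives
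$$\sigma(x)\le x\log_2x,\qquad J\ge mU-\Sigma.\tag{4}$$

**Statement 2.** *The one-ally rules not listed in the theorem are not stable.*

Order the subsets of $N\setminus V$ in binary order, with $y$ as the most significant digit. Fix $a$, and choose numbers $x_A\in2^{-z}\mathbb Z\cap[0,P/2]$ for the $a$-subsets $A$ of $V$. Let $A\cup C$ win if $|A|>a$ and lose if $|A|<a$. If $|A|=a$, let it lose exactly when $C$ is among the first $2^zx_A$ subsets. This rule is monotone, and
$$\eta_y=U,\qquad J=mU-\Sigma,\qquad \eta_v=\tbinom{k-1}{a-1}P-U+2\sum_{A\not\ni v}x_A.$$

*Case $k\ge5$, with $m\ge4$ or $(k,m)=(5,3)$.* Take $a=k-1$. Choose the nonzero $x_A$ from $\{4,5,6,7\}$ so that $U=k-1$. The corresponding values of $\sigma$ are $8,10,14,18$, so $\Sigma\ge2U$. Hence $\sum_i\eta_i\le(k-1)Z$. Moreover, $\eta_y=k-1$ and $\eta_v=(k-1)(P-1)+2x_{V\setminus v}$. This rule dominates for $T$.

*Case $k\ge5$, $m=2$.* Use $f_\Gamma$, where $\Gamma$ joins $y$ to all of $V$ and adds a cycle on $V$. By (2), the counts are $3k-6$ on $V$ and $k$ for $y$. The shares exceed $3/(3k+2)$ and $1/(3k+2)$, respectively.

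*Case $k\ge6$, $m=3$.* Replace the cycle by a matching with $j=\lfloor k/2\rfloor\ge3$ edges. The least count on $V$ is $w=5j-4$ for even $k$ and $w=5j-2$ for odd $k$. The totals are $kw+j$ and $kw+j+2$, respectively, and both are at most $w(k+3/7)$. The count of $y$ is $j>w/7$. This rule dominates for $T$.

*Case $k=4$.* Take $a=2$. Give values $x\ge x'$ to two complementary pairs and zero to the others. Then $\eta_v=3P\pm(x-x')$, and the rule dominates if
$$J+4(x-x')\le\frac{m(3P-x+x')}{P-1}\qquad\text{and}\qquad4P(U-3)+\Sigma>4U.\tag{5}$$
For $m\le4$, take $x=x'=2$. Then $\Sigma=4$ and $J=4m-4\le3m$, so (5) holds.

Otherwise $m\ge5$, and either $m+z\le2^z$ or $(m,z)=(6,3)$. Put $\zeta=\min(z,m-2)\ge3$ and $\delta=2^{-\zeta}$, and take $x=\frac32+\delta$ and $x'=\frac32$. Then
$$\Sigma=1+(4-\zeta)\delta,\qquad J+4\delta=3m-1+(m+\zeta)\delta.$$
If $m+z\le2^z$, then $m+\zeta\le2^\zeta$, so $J+4\delta\le3m$. If $(m,z)=(6,3)$, the first inequality in (5) reads $18.125\le6(192-\frac18)/63$, which is true. The second inequality holds because $4P\delta\ge16$.

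**Statement 3.** *The one-ally rules listed in the theorem are stable.*

Suppose $f$ dominates such a rule for $T$. Put $\lambda=\sum_i\eta_i/Z$ and $X=\sum_{v\in V}(\eta_v-(P-1)\lambda)$. Then
$$\eta_v\ge(P-1)\lambda\quad(v\in V),\qquad U\ge\eta_y\ge\lambda,\qquad J+X=m\lambda.\tag{6}$$
Some member of $T$ gains strictly, so $J<mU$.

Let $\psi(x)=x(m-\log_2x)$. This function is concave, and on $[0,P/2]$ it satisfies $\psi(x)\ge x$ and $\psi(x)\ge m\min(x,1)$. By (4), $J\ge\sum_A\psi(x_A)$. Consequently
$$x^*:=\max_Ax_A>1,\qquad U\le J\le m\lambda<(P-1)\lambda.$$

Round $f$ to a monotone function $b$ on the subsets of $V$ by letting $A$ win when $\mu_A>P/2$. Let $\eta_v^0$ be the counts of $b$. Put $B_A=V\setminus A$ if $A$ wins in $b$, and $B_A=A$ otherwise. With $g_v=\sum_{A:\,v\in B_A}x_A$, we have
$$\eta_v=P\eta_v^0-U+2g_v.\tag{7}$$
By monotonicity, $x^*$ is attained at a minimal winning or maximal losing coalition $A^*$ of $b$. Write $g=\min_vg_v$ and $r=U-x^*$.

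**Claim 3.1.** *The function $b$ has no null player. It is neither unanimity nor the rule in which only $\emptyset$ loses. In particular, $k\ge3$.*

If $\eta_v^0=0$, then $\eta_v\le U<(P-1)\lambda$, contrary to (6). For the two named rules, every $\eta_v^0$ equals 1. Taking $v\notin B_{A^*}$ gives $\eta_v\le P-x^*+r$. But
$$(P-1)\lambda\ge\frac{P-1}mJ\ge\frac{P-1}m(m+r)\ge P-1+r,$$
again contrary to (6).

**Claim 3.2.** *$k\ne3$.*

Let $V=\{1,2,3\}$. Up to relabelling, either $b$ is majority, or $\mathcal M(b)$ is $\{\{1,2\},\{1,3\}\}$ or $\{\{1\},\{2,3\}\}$.

In the last two cases $\eta_1^0=3$. Hence $3P-J\le\eta_1\le(P-1)\lambda+X$, so $3P\le(P-1+m)\lambda$. Also $\mu_{23}\le P/2$ or $\mu_1>P/2$, so
$$2(P-1)\lambda\le\eta_2+\eta_3=2(\mu_{123}+\mu_{23}-\mu_1-\mu_\emptyset)\le3P.$$
Together these contradict $P-1>m$.

If $b$ is majority, then $|B_A|\le1$ for all $A$ and $|B_{A^*}|=1$. Thus $g\le r/2$, and (7) gives
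$$(P-1)\lambda\le2P-x^*,\qquad X\ge2(x^*-g)\ge2x^*-r.$$
In particular, $\lambda<2+1/(P-1)$. There are three possibilities.

- If $x^*\ge2$, then $\lambda\le2$ and $J\ge2(m-1)+r$. So $J+X>2m\ge m\lambda$.
- If $x^*<2$ and no other $x_A$ exceeds 1, then $X\le mU-J\le x^*\log_2x^*\le2x^*-2$. So $r\ge2$, whence $J\ge3m>m\lambda$.
- If another $x_A$ exceeds 1, let $r'$ be the sum of the remaining values. Then $g\le r'$, so $X\ge2(1-r')$. Also $J\ge2m+m\min(r',1)$. Hence $J+X\ge2m+2>m\lambda$.

Each contradicts (6).

**Claim 3.3.** *The rule is not one of those in item 3 of the theorem.*

Suppose it is, so that $k=4$ and $m\ge5$. Put $\tau=3m/(P-1)\le15/31$. Since $\sum_v\eta_v=\sum_A(2|A|-4)\mu_A\le12P$, we have
$$J+X\le3m+\tau<P/2.\tag{8}$$

*The rounded rule.* By (7), $P|\eta_v^0-\eta_{v'}^0|\le X+2U<P$. So all counts of $b$ are equal, and each player lies in equally many losing coalitions. If a singleton won, only $\emptyset$ would lose. If a triple lost, $b$ would be unanimity. Hence $b=f_\Gamma$ for a regular graph, and (2) gives $\eta_v^0=3$.

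It follows that $|B_A|\in\{1,2\}$ unless $A\in\{\emptyset,V\}$. Moreover, $x_\emptyset$ is at most each of the four singleton values, and $x_V$ is at most each of the four triple values.

Put $\theta=U-3$ and $H=2\sum_v(g_v-g)\le X$. From (4) and (8),
$$\Sigma-H\ge m\theta-\tau.\tag{9}$$
The inequality $UZ\ge\sum_i\eta_i$, together with (4) and (7), gives $4P\theta\ge2\sum_vg_v-\Sigma$. If $U\le3$, then $\sigma(x_\emptyset)$ and $\sigma(x_V)$ are nonpositive, and $\sigma(x_A)<2x_A$ whenever $x_A>0$. The right side would then be positive. Hence $\theta>0$.

*The largest value.* List the values as $x_1=x^*\ge x_2\ge\cdots$, with corresponding sets $B_1=B_{A^*},B_2,\dots$, and put $t_i=x_i-\frac32$. If $|B_1|=2$, then $g\le r$. If $|B_1|=1$, then $g\le2r/3$. In these two cases, respectively,
$$H\ge4(x_1-r)=4(2t_1-\theta),\qquad H\ge2x_1-\tfrac43r=1+\tfrac{10t_1-4\theta}3.\tag{10}$$
In either case $H\ge2(x_1-r)$. By (8), every $x_A$ is below $P/4$, so $\psi(x_A)\ge2x_A$. If $x_1\ge4$, then $J+X\ge4(m-2)+2r+2(x_1-r)\ge4m$, contrary to (8). So all values are below 4.

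*Bounds on $\sigma$.* For $0\le t\le1$ we have $\sigma(1+t)=2t+\sigma(t)\le t\log_2(4t)$. By this, (4) and convexity, $\sigma$ lies below the polygon through $(0,0),(\frac54,0),(\frac32,\frac12),(2,2),(4,8)$. Thus on $[0,4]$,
$$\sigma(x)\le3(x-\tfrac54)^+,\qquad\sigma(x)\le\tfrac12+3(x-\tfrac32)^+.\tag{11}$$
For $0\le t\le\frac12$ we also have
$$\sigma(\tfrac32+t)=\tfrac12+4t+\sigma(t),\qquad\sigma(\tfrac32-t)=\tfrac12+\sigma(t).\tag{12}$$
The first identity follows from the definition. For the second, a set and its complement within a subcube have the same boundary there, which gives $\sigma(\frac12-t)=2t-\frac12+\sigma(t)$.

*The parameters.* Put $\zeta=\max(z,2)$ and $\delta=2^{-\zeta}$. All $x_A$, and also $\theta$, are multiples of $\delta$. The right side of (9) increases with $m$, so in (9) we may replace $m$ by its least value allowed by item 3:

| $\zeta$ | $m$ | $\tau$ |
|---|---|---|
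| $2$ | $5$ | $15/31$ |
| $3$ | $7$ | $21/127$ |
| $\ge4$ | $2^\zeta-\zeta+1$ | less than $\delta$ |

It remains to contradict (9). I distinguish cases by how many values exceed $5/4$.

*At least three do.* By (11), $\Sigma\le3\theta-\frac94$, contrary to (9).

*At most one does.* By (11), $\Sigma\le\frac12+3t_1^+$. By (10), $3t_1^+\le H+\frac32\theta$. Hence $\Sigma-H\le\frac12+\frac32\theta$. Since $\theta\ge\delta$, this contradicts (9) for $\zeta\ge3$. For $\zeta=2$, it forces $\theta=\frac14$ and $\frac34<\Sigma-H\le\frac78$. But $\Sigma$ and $H$ are multiples of $\frac12$ when $\zeta=2$.

*Exactly two do.* Then $B_2\ne\emptyset$. Let $r'=U-x_1-x_2<\theta+\frac12$. If $B_1\cup B_2\ne V$, then $g\le r'$ and $H\ge2(x_1+x_2)-4r'$. With (11), this gives $\Sigma-H<4\theta-3$, contrary to (9).

So $B_1$ and $B_2$ are complementary pairs. If $t_2>0$, then $t_1+t_2\le\theta$. If $t_2\le0$, then (10) gives $t_1^+\le\theta/2+H/8$. In both cases, (11) yields $\Sigma-H\le1+3\theta$. By (9), either $\theta=\delta$, or $\theta=2\delta$ and $\zeta\le3$.

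Since $t_1\ge t_2\ge\delta-\frac14$, the numbers $|t_1|,|t_2|,x_3,x_4,\dots$ all lie in $[0,\frac12]$. They are not all zero, because $\theta>0$. Each nonzero one, say $t$, satisfies $\sigma(t)\le t\log_2t\le-\zeta\delta$. If $j\ge1$ of them are nonzero, (12) gives
$$\Sigma\le1+4(t_1^++t_2^+)-j\zeta\delta.$$

- If $\theta=\delta$, then $t_2\le0$, and (10) gives $H\ge4t_1^+$. So $\Sigma-H\le1-\zeta\delta$. This is below $m\delta-\tau$ in every row of the table.
- If $\theta=2\delta$, then either $t_1=t_2=\delta$, or $t_2\le0$ and $4t_1^+\le4\delta+H$. In both cases $\Sigma-H\le1+(8-2\zeta)\delta$. For $\zeta=2$ this bound is $2<\frac52-\frac{15}{31}$. For $\zeta=3$ it is $\frac54<\frac74-\frac{21}{127}$.

Thus (9) fails in every case. This proves Claim 3.3, Statement 3 and the theorem. ∎

**Example 1.** The one-ally rule with $k=4$ and $m=5$ is stable in societies of 9, 10 or 11 players, and unstable in every larger society. So null players matter, although they have no power under the incumbent rule.

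### 3.3. The Shapley–Shubik index

**Theorem 4.** *Let $R$ be represented by the Shapley–Shubik index.*

1. *Every one-ally rule with $k<m$ is minimal stable.*
2. *No quota rule with $q\ge2$ and $k\le(q-1)(m-q)$ is minimal stable.*
3. *There is a constant $k_0$ such that every minimal stable quota rule with $k\ge k_0$ has $q=1$ and $m>k-5\sqrt{k\ln k}$.*

*In particular, a quota rule with $k\le m-2$ is minimal stable if and only if $q=1$.*

*Proof.* Put $n'=k+m$. The total power $D$ of $Y$ is the probability that, in a random order of $V\cup Y$, the last $m-q+1$ players all belong to $Y$. Hence
$$\binom{n'}m^{-1}\le D\le\frac{m(m-1)}{n'(n'-1)},$$
with equality on the left when $q=1$ and on the right when $q=m-1$.

**Statement 1.** Let $q=1$ and $k<m$, and let $f$ be weakly better for all of $T=V\cup\{y\}$. Then $d=\sum_{i\notin V}\phi_i(f)\le D$. It suffices to show $\phi_y(f)\le d/m$, since this forces $d=D$ and leaves nobody in $T$ strictly better off.

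Fix $A\subseteq V$ with $|A|=a$. Let each player outside $V$ join a random set $C$ independently with probability $p$. Let $h(p)$ be the probability that $A\cup C$ wins, and let $h_y(p)$ be the probability that $y$ is decisive. Put $\omega(p)=p^a(1-p)^{k-a}$. By Owen's (1972) integral formula, $d$ and $\phi_y(f)$ are the sums over $A$ of
$$d_A=\int_0^1\omega h'\qquad\text{and}\qquad e_A=\int_0^1\omega h_y.$$
I show that $me_A\le d_A$, using only $d_A\le D$. We may assume that $h$ is not constant.

For a nontrivial increasing event depending on finitely many independent bits, $\ln\Pr_p/\ln p$ is non-increasing in $p$ (Birnbaum, Esary and Marshall 1966; Grimmett 1999, §2.5). Apply this to the absent players. With $G=1-h$, it shows that for every $\gamma>0$, the function $G-(1-p)^\gamma$ is first nonnegative and then nonpositive.

Replacing $h(p)$ by its dual $1-h(1-p)$ and $a$ by $k-a$ preserves $d_A$ and $e_A$, and changes the sign of $\int\omega(h-p)$. So assume this integral is nonnegative. Since $h-p$ is first nonpositive and then nonnegative, we also have $\int\omega(h-p)/(1-p)\ge0$. Hence there is $\gamma\ge1$ with
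$$\int\frac{\omega G}{1-p}=\int\omega(1-p)^{\gamma-1}.$$
The left side is at least $e_A$, because $(1-p)h_y\le G$.

The function $(1-p)\omega'/\omega=a(1-p)/p-(k-a)$ is non-increasing. The sign pattern of $G-(1-p)^\gamma$ therefore gives $\int\omega'G\ge\int\omega'(1-p)^\gamma$. Integrating by parts,
$$d_A\ge F(\gamma):=\gamma\int\omega(1-p)^{\gamma-1}=\frac{\gamma\,a!}{\prod_{j=k-a}^k(\gamma+j)},\qquad F(\gamma)\ge\gamma e_A.$$
Since $a\le k<m$,
$$\frac1{F(1)}=(k+1)\binom ka<(k+2)2^{k-1}\le\binom{2k+1}k\le\frac1D,$$
$$\frac1{F(m)}=\frac{n'}m\binom{n'-1}a\le\frac{n'}m\binom{n'-1}k=\frac1D.$$
Moreover, $\gamma F'(\gamma)/F(\gamma)$ is strictly decreasing, so $F>D$ on $[1,m)$. Thus $\gamma\ge m$, and $d_A\ge me_A$.

**Statement 2.** Delete the null players. Making a coalition of size $s$ win gives each member $1/(s\binom{n'}s)$ and takes $1/((n'-s)\binom{n'}s)$ from every other player. Make all coalitions $T\setminus i$, $i\in Q$, win, so that $s=k+q-1$. Every veto player gains. Members of $Q$ do not lose if $(q-1)(n'-s)\ge s$, which is the hypothesis.

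**Statement 3.** Let $k$ be large, and suppose that $q\ge2$ or $m\le k-5\sqrt{k\ln k}$. By Statement 2, we may assume $k>(q-1)(m-q)$, so that $m\le k+1$.

I first show that the rule is unstable if some $1\le a\le k$ satisfies
$$\binom ka\ge n'^4\qquad\text{and}\qquad D\binom{n'-1}a\ge n'^3.\tag{13}$$
Choose $Q\subseteq Y'\subset Y$ with $|Y'|=m-1$. On $V\cup Y'$, let $f_s$ require at least $a$ members of $V$ and at least $s$ players in total. The total power of $Y'$ is zero in $f_a$, and it is $(m-1)/(n'-1)>D$ in $f_{a+m-1}$.

Pass from each $f_s$ to $f_{s+1}$ by removing the winning coalitions of size $s$, one orbit at a time, under the product of the cyclic groups on $V$ and $Y'$. Power remains equal within $V$ and within $Y'$. Each step changes the power of $Y'$ by at most $n'^2/\binom{n'-1}s$.

Consider the first step at which this power reaches $(m-1)D/m$. I claim that $D\binom{n'-1}s\ge n'^3$ at that step. For $s=a$ this is (13). For $s>a$, the power of $Y'$ in $f_s$ is less than $D$ and at least $\binom ka/(s\binom{n'-1}s)$, so the claim again follows from (13). The step is therefore at most $D/m$. The resulting power of $Y'$ lies in $[(m-1)D/m,D)$, and this rule dominates for $T$.

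If $m\le k-5\sqrt{k\ln k}$, take $a=\lfloor(n'-1)/2\rfloor$, so that $5\le a\le k-5$. We have $\binom{n'-1}a\ge2^{n'-1}/n'$, and Hoeffding's bound gives
$$\binom{n'}m\le2^{n'}e^{-(k-m)^2/(2n')}\le2^{n'}k^{-25/4}.$$
So (13) holds for large $k$.

Otherwise $q\ge2$, and $k>(q-1)(m-q)$ forces $q\in\{2,m-1\}$. If $q=m-1$, then $D\ge n'^{-2}$, and $a=\lfloor k/2\rfloor$ satisfies (13).

If $q=2$, use the modification for $q=2$ from Statement 1 in the proof of Theorem 3. Put $\kappa=(k+1)/(m-1)<2$. In units of $1/((k+1)\binom{n'}{k+1})$, each veto player gains $2-\kappa>0$. Each member of $Q$ gains $1-\kappa+\kappa(k+2)/(m-2)>0$. ∎

## 4. Minimal self-stable constitutions

**Definition 3.** A *constitution* is a pair $(\nu_o,\nu_e)$ of an ordinary and an extraordinary voting rule. It is *minimal self-stable* if every $T\in\mathcal M(\nu_e)$ keeps both rules.

Write $S_o=S(\nu_o)$, $S_e=S(\nu_e)$ and $V_e=V(\nu_e)$.

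**Theorem 5.** *A constitution is minimal self-stable*

1. *for every $R\in\mathcal R^*$ if and only if $\nu_e$ is oligarchic and $S_o\subseteq V_e$;*
2. *for some $R\in\mathcal R^*$ if and only if $S_o\subseteq V_e$, or all of the following hold:*
   - *(a) $S_e\subseteq S_o$;*
   - *(b) some orbit $A$ of $\nu_o$ satisfies $A\subseteq V_e$ and $A\ne S_e$;*
   - *(c) if $\nu_o$ and $\nu_e$ are isomorphic, then $V(\nu_o)=V_e$.*

Sufficiency in part 1 is due to Hermida-Rivera (2025).

*Proof.* **Statement 1.** Sufficiency follows from Lemma 2(a). For necessity, take the leader assignment $L(\nu)=S(\nu)$ in Lemma 2(b). Every $T\in\mathcal M(\nu_e)$ must then contain both $S_e$ and $S_o$.

**Statement 2, necessity.** Let the constitution be self-stable in $R$, with $S_o\not\subseteq V_e$. Some $T\in\mathcal M(\nu_e)$ does not contain $S_o$, so $T\subsetneq S_o$ by (1). By minimality, no member of $\mathcal M(\nu_e)$ contains $S_o$. Hence every $T\in\mathcal M(\nu_e)$ satisfies $L_R(\nu_o)\subsetneq T\subseteq S_o$. This gives (a). It also gives (b), for any orbit inside $L_R(\nu_o)$.

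If the rules are isomorphic, then $S_e=S_o\not\subseteq V_e$, so $\nu_e$ is not oligarchic. Its stability gives $L_R(\nu_e)\subseteq V_e$, with equality because veto players are symmetric. By the isomorphism, $V(\nu_o)=L_R(\nu_o)\subseteq V_e$. These sets have equal size, which gives (c).

**Statement 2, sufficiency.** Under either condition, $V_e\ne\emptyset$. Put $L(\nu)=V(\nu)$ on the isomorphism class of $\nu_e$, and use a profile from Lemma 2(b). Every $T\in\mathcal M(\nu_e)$ keeps $\nu_e$. If $S_o\subseteq V_e$, it also keeps $\nu_o$. So assume $S_o\not\subseteq V_e$ and (a)–(c).

If the rules are isomorphic, then $\nu_e$ is not oligarchic, and $L(\nu_o)=V_e\subsetneq T\subseteq S_o$.

If they are not, we may also put $L(\pi\nu_o)=\pi(A)$, which is well defined because $A$ is an orbit. Then $A\subseteq T\subseteq S_o$. Equality $A=T$ would make $\nu_e$ oligarchic and give $A=S_e$, contrary to (b).

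In both cases $T$ keeps $\nu_o$. ∎

**Corollary 1.** *Suppose the swing players of $\nu_o$ form a single orbit. Then the constitution is minimal self-stable for some $R\in\mathcal R^*$ if and only if $S_o\subseteq V_e$.*

*Proof.* Under (a) and (b), the orbit $A$ lies in $S_o$ and hence equals it. ∎

## 5. Conclusion

The results settle both of the following examples.

**Example 2 (Charter of the United Nations).** As modelled by Hermida-Rivera (2025), ordinary decisions require a simple majority of 193 states. Amendments require 129 states, including the five permanent members of the Security Council. His theorem leaves this constitution undecided. The 193 states form one orbit of the ordinary rule, and only five are extraordinary veto players. By Corollary 1, the Charter is not minimal self-stable for any profile satisfying the four axioms.

**Example 3 (United Nations Security Council).** Without abstentions, the Council uses the quota rule of type $(5,4,10)$. By Theorem 1, it is minimal stable for some admissible profile. By Theorems 3 and 4, it is minimal stable under neither the Banzhaf nor the Shapley–Shubik index.

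The classification is complete for the Banzhaf index, and so is the division of constitutions into those that are always, sometimes and never self-stable. For the Shapley–Shubik index, I have not decided the one-ally rules with $k-5\sqrt{k\ln k}<m\le k$, or finitely many further types with $k<k_0$.
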